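\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Front dynamics and elastic collisions of flat-top quantum droplets in a Bose mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution of droplet, bubble, and hole states built from kink and antikink fronts of the cubic-quartic Gross-Pitaevskii equation for an elongated Bose mixture. This construction was recently proposed as a static approximation. We prove that it describes the true dynamics in the flat-top limit, for any number of droplets with arbitrary length ratios, relative phases, and weak internal vibrations. The result holds for speeds of the order of the inverse droplet length, over any fixed number of sound-crossing times, until a gap closes. Each droplet acts as an elastic rod, each gap exerts an exponential force and carries a Josephson current, and the relative phases are frozen. In this limit, two approaching droplets with relative phase $\beta$ rebound if $\cos\beta<0$, whereas their gap closes if $\cos\beta>0$. The transferred atom number is proportional to $\tan\beta$ times the transferred momentum. Equal droplets rebound with unit restitution for every ratio of the collision time to the sound-crossing time, even if they vibrate. For a repulsive train of equal droplets, we obtain the multiple collision in closed form. Deep bubbles leave equilibrium at a rate that is exponentially small in their atom deficit, with an explicit prefactor.
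\end{abstract}
\maketitle

\section{Introduction}

Quantum fluctuations, described by the Lee-Huang-Yang (LHY) correction, can stop the mean-field collapse of an attractive Bose mixture and turn it into a self-bound liquid \cite{Petrov}. Droplets of this liquid have been observed \cite{Cabrera,Semeghini} and brought into collision \cite{Ferioli}. A large droplet has a flat top, and in one dimension its edges are a kink and an antikink joining the liquid to the vacuum.

Kinks and holes in such mixtures were examined in Ref.~\cite{Kartashov}. For the elongated geometry, Otajonov and Abdullaev \cite{OA} used the fronts as building blocks: a kink-antikink product approximates a droplet, and an antikink-kink sum or difference approximates a bubble or a hole. Their simulations show merging, particle transfer, or reflection of droplets, depending on the relative phase. They give no equations of motion for the fronts, and they leave open how the bubble growth rate depends on the atom deficit.

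Phase-dependent collisions have also been simulated in related models \cite{AM,Alotaibi}, and the transfer of atoms has been described by Josephson equations \cite{Pylak}. The closest analytical treatment is that of Katsimiga \emph{et al.}~\cite{Katsimiga}. They applied Manton's method \cite{Manton} to the cubic-quadratic equation and obtained a Newton equation with an exponential force proportional to the cosine of the relative phase. That derivation is formal and treats each droplet as rigid. It cannot apply once sound needs as long to cross a droplet as the collision lasts.

The rigorous results known to us for competing nonlinearities concern a single kink or bubble. Kinks are orbitally stable \cite{HKP}, and stationary bubbles are unstable \cite{deBouard}. For a kink in a weak potential, Kevrekidis and Pelinovsky \cite{KP} derived the unstable eigenvalue and proposed a first-order equation of motion, whose justification they left open. On a nonzero background, acoustic limits are known for small waves \cite{BDS} and for the sound emitted by one gray soliton \cite{HM}.

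Here we derive and prove the equations of motion for an arbitrary number of interacting fronts, including the sound that travels between them. We then solve these equations to obtain quantitative laws for reflection, particle transfer, and bubble growth. The proof combines Bogomolny's completion of the square \cite{Bogomolny} with compactness in the local conservation laws, a strategy taken from vortex dynamics \cite{CJ,LX}. All results are analytical.

Section~\ref{sec:model} fixes the model, and Sec.~\ref{sec:trains} states the reduced equations and the main result. Its proof occupies Secs.~\ref{sec:static} and \ref{sec:limit}. Collisions are solved in Sec.~\ref{sec:coll}, and holes and bubbles in Sec.~\ref{sec:bubbles}. Section~\ref{sec:conc} concludes.

\section{Model Equation}
\label{sec:model}

The symmetric elongated mixture obeys
\begin{equation}
i\Psi_t=-\tfrac12\Psi_{xx}-\delta g|\Psi|^2\Psi+g_{\rm LHY}|\Psi|^3\Psi ,
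\label{eq:orig}
\end{equation}
with $\delta g,g_{\rm LHY}>0$. The liquid coexists with the vacuum at \cite{OA}
$$
A_{\rm co}=\frac{5\delta g}{6g_{\rm LHY}},\qquad
\mu_{\rm co}=-\frac{25(\delta g)^3}{216g_{\rm LHY}^2}\equiv-\frac{\kappa^2}{2}.
$$
The substitution $\Psi=A_{\rm co}e^{-i\mu_{\rm co}t}\psi(\kappa x,\kappa^2t)$ removes both parameters:
\begin{equation}
i\psi_t=-\tfrac12\psi_{xx}+f(n)\psi,\qquad f=\tfrac12-3n+\tfrac52n^{3/2},
\label{eq:gpe}
\end{equation}
where $n=r^2$ and $r=|\psi|$. We work in these units unless stated otherwise.

For data in $H^1(\mathbb R)$, Eq.~(\ref{eq:gpe}) has a unique global solution, continuous in time with values in $H^1$ \cite{Cazenave}. It conserves the norm and the grand potential
$$
\Omega=\int\left[\tfrac12|\psi_x|^2+W\right]dx ,
$$
where
$$
W=\tfrac12r^2b(r)^2,\qquad b(r)=(1-r)\sqrt{1+2r}.
$$
In the sense of distributions, it also satisfies
\begin{equation}
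n_t+J_x=0,\qquad J_t+S_x=0 .
\label{eq:laws}
\end{equation}
Here $J={\rm Im}(\psi^*\psi_x)$ is the current, and
$$
S=|\psi_x|^2+P(n)-\tfrac14n_{xx},\qquad P=\tfrac32n^2(\sqrt n-1),
$$
are the stress and the pressure. We have $f(1)=P(1)=0$ and $f'(1)=P'(1)=c^2$, where $c=\sqrt3/2$ is the sound speed.

The kink solves $K'=Kb(K)$. We fix its position by requiring
$$
K(x)=e^x\left[1+O(e^{2x})\right],\qquad x\to-\infty,
$$
and define $z_*$ by $K(z_*)=1/2$. The kink approaches $1$ exponentially, and its stress vanishes identically. Its grand potential is $\sigma=\Phi(1)$, where $\Phi(r)=\int_0^r r'b(r')\,dr'$. Note that $\Phi\le\sigma$ and $2\Phi(r)\le r^2$.

\section{Droplet trains and reduced front equations}
\label{sec:trains}

Fix points $X_0<X_1<\dots<X_M$, and let $I_j=(X_{j-1},X_j)$ have length $\ell_j$. For small $\epsilon>0$, put
$$
X=\epsilon x,\quad \tau=\epsilon t,\quad x_j=X_j/\epsilon,\quad \lambda=\tfrac12\ln(2/\epsilon).
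$$
The edges of the $j$th droplet are placed at
$$
y_j^-=x_{j-1}+\lambda+\eta_j^-,\qquad y_j^+=x_j-\lambda+\eta_j^+ .
$$
Its profile is the kink-antikink product of Ref.~\cite{OA},
$$
Q_j(x)=K(x-y_j^-)K(y_j^+-x),\qquad Q=\sum_{j=1}^MQ_j .
$$
The $j$th gap has width $d_j=2\lambda+g_j$, where $g_j=\eta_{j+1}^--\eta_j^+$. With velocities of order $\epsilon$, the kinetic energy and the tail overlap $2e^{-d_j}=\epsilon e^{-g_j}$ are both of order $\epsilon$. The collision time and the sound-crossing time are both of order $1/\epsilon$.

We call $\psi\in H^1$ an $(E,R)$-\emph{train} if
\begin{enumerate}
\item[(i)] $\Omega\le2M\sigma+E\epsilon$;
\item[(ii)] $r\ge1/2$ on each interval $[x_{j-1}+\lambda+R,\,x_j-\lambda-R]$, and $r\le1/2$ outside the union of the intervals $(x_{j-1}+\lambda-R,\,x_j-\lambda+R)$.
\end{enumerate}
Condition (ii) leaves $2M$ transition windows of length $2R$. Let $z_j^\pm$ be the leftmost point with $r=1/2$ in each window. We read off the displacements $\hat\eta_j^\pm$ from $y_j^\pm=z_j^\pm\pm z_*$, and denote the resulting profiles by $\hat Q_j$ and $\hat Q$. A hat always marks an $\epsilon$-dependent quantity obtained from $\psi$.

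We shall see that $\psi$ does not vanish on $[z_j^-,z_j^+]$, and that another choice of the points $z_j^\pm$ in the windows would shift them by only $O(\sqrt\epsilon)$. Let $\hat\theta_j$ be the phase on this interval, continued by constants outside it. Inside the droplet it is chosen continuous in time. The scaled velocity and pressure are
$$
\hat u=J/\epsilon,\qquad \hat p=c^2(n-\hat Q^2)/\epsilon .
$$
We regard $\hat\theta_j$, $\hat u$, and $\hat p$ as functions of $(X,\tau)$.

The reduced equations are the following. In each $I_j$,
\begin{equation}
p_\tau+c^2u_X=0,\qquad u_\tau+p_X=0,
\label{eq:wave}
\end{equation}
with $u=\partial_X\theta_j$ and $p=-\partial_\tau\theta_j$. At the ends of the intervals,
\begin{align}
p(X_j\pm0)&=F_j, \label{eq:bc}\\
\dot\eta_j^+&=u(X_j-0)-G_j,\notag\\
\dot\eta_{j+1}^-&=u(X_j+0)-G_j. \label{eq:edges}
\end{align}
A dot denotes $d/d\tau$. The force and the current are
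\begin{equation}
F_j=-e^{-g_j}\cos\beta_j,\qquad G_j=e^{-g_j}\sin\beta_j
\label{eq:FG}
\end{equation}
for $1\le j<M$, and they vanish for $j=0,M$. The relative phase is $\beta_j=\theta_{j+1}(X_j)-\theta_j(X_j)$. By Eq.~(\ref{eq:bc}), $\dot\beta_j=-F_j+F_j=0$, so it is constant.

This system is uniquely solvable for square-integrable $p$ and $u$. By Eq.~(\ref{eq:wave}), $p\pm cu$ depends only on $X\mp c\tau$, so the boundary values exist as locally square-integrable functions of $\tau$. Let
$$
a_j^-=(p+cu)(X_j-0),\qquad a_j^+=(p-cu)(X_j+0)
$$
be the waves arriving at $X_j$. The waves sent back are $2F_j-a_j^-$ and $2F_j-a_j^+$. Equation~(\ref{eq:edges}) gives $c\dot g_j=2F_j-a_j^--a_j^+$, which is linear in $e^{g_j}$:
\begin{equation}
c\,\frac{d}{d\tau}e^{g_j}=-2\cos\beta_j-(a_j^-+a_j^+)\,e^{g_j}.
\label{eq:linear}
\end{equation}
On a time step of length $\min_j\ell_j/c$, the arriving waves are determined by the state at its beginning. Hence there is a unique solution on a maximal interval $[0,\tau_*)$. The time $\tau_*$ is finite only if some $e^{g_j}$ reaches zero, which requires $\cos\beta_j>0$. We then say that the gap closes.

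\medskip
\noindent\textbf{Main result.} \emph{Let the initial states be $(E,R_0)$-trains, with $E$ and $R_0$ independent of $\epsilon$. Assume that at $t=0$, as $\epsilon\to0$, the $\hat\eta_j^\pm$ converge, the $\hat\theta_j$ converge uniformly, and $\hat p$ converges weakly in each $L^2(I_j)$. Solve Eqs.~(\ref{eq:wave})--(\ref{eq:FG}) with these limits as data, and let $\tau_1<\tau_*$.}

\emph{Then, for some $R$ and all small $\epsilon$, the solution of Eq.~(\ref{eq:gpe}) is an $(E,R)$-train for $0\le\tau\le\tau_1$. Uniformly on this interval, $\hat\eta_j^\pm\to\eta_j^\pm$, $(\hat p,\hat u)\to(p,u)$ weakly in $L^2(I_j)$, and}
\begin{equation}
\sup_x\Big|\psi(x,t)-\sum_{j=1}^Me^{i\theta_j(\epsilon x,\epsilon t)}Q_j(x)\Big|\to0 ,
\label{eq:main}
\end{equation}
\emph{where $Q_j$ is built from $\eta_j^\pm(\epsilon t)$ and $\theta_j$ is continued by constants. The norm $N_j$ and the momentum $\Pi_j$ contained in $(x_{j-1},x_j)$ satisfy}
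\begin{equation}
N_j(\tau)-N_j(0)\to\int_0^\tau(G_{j-1}-G_j)\,d\tau',\quad
\Pi_j\to\int_{I_j}u\,dX .
\label{eq:NPi}
\end{equation}
\medskip

The convergence assumptions only name the initial data. By the estimates below, every sequence of $(E,R_0)$-trains with $\epsilon\to0$ has a subsequence that satisfies them, after the phases are shifted by multiples of $2\pi$. In particular, short-wave noise may carry a finite fraction of the excess energy.

\section{Front structure of low-energy states}
\label{sec:static}

In this section $\psi$ is any $(E,R)$-train, $\epsilon$ is small, and norms are taken with respect to $x$. Constants $C$ depend only on $E$, $R$, and the points $X_j$. A subscript $L$ allows dependence on a further length $L\ge1$.

\subsection{Energy identity}

Since $|\partial_x\Phi(r)|\le\frac12|\psi_x|^2+W$ and $\Phi(r)\to-\infty$ as $r\to\infty$, we have $r\le C$. Moreover,
\begin{equation}
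W\ge\tfrac14r^2\ \ (r\le\tfrac12),\qquad W\ge\tfrac14(1-r)^2\ \ (r\ge\tfrac12).
\label{eq:Wlow}
\end{equation}
Hence the middle third of $(x_{j-1},x_j)$ contains a point $m_j$ with $|1-r(m_j)|^2\le C\epsilon$. Because $\Phi'(1)=0$, it follows that $\Phi(r(m_j))\ge\sigma-C\epsilon$.

The points $m_1<x_1<m_2<\dots<x_{M-1}<m_M$ cut the line into $2M$ cells, each containing one front. Put $s=1$ in the kink cells and $s=-1$ in the antikink cells, and define
$$
w=\psi_x-s\,b(r)\psi .
$$
Expanding $|w|^2$ and integrating gives
\begin{equation}
\Omega=\tfrac12\|w\|_2^2+2\sum_{j=1}^M\Phi(r(m_j))-2\sum_{j=1}^{M-1}\Phi(r(x_j)).
\label{eq:bog}
\end{equation}
Condition (i) therefore yields
\begin{equation}
\tfrac12\|w\|_2^2\le C\epsilon+\sum_{j=1}^{M-1}r(x_j)^2 .
\label{eq:w1}
\end{equation}

In a kink cell, we regard $\psi_x=b(r)\psi+w$ as a linear equation for $\psi$. For $x<x'$,
\begin{equation}
\psi(x)=\psi(x')e^{-\int_x^{x'}b(r)}-\int_x^{x'}e^{-\int_x^{y}b(r)}w(y)\,dy .
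\label{eq:duh}
\end{equation}
Take $x=x_j$ and $x'=x_j+\lambda-R$. Between these points $r\le1/2$, so $b\ge2^{-1/2}$ and $b\ge1-Cr^2$. Also $\int r^2dx\le C$ there, by Eq.~(\ref{eq:Wlow}). The first term in Eq.~(\ref{eq:duh}) is thus at most $Ce^{-\lambda}$, and the Cauchy-Schwarz inequality gives
$$
r(x_j)\le C\sqrt\epsilon+2^{-1/4}\|w\|_{L^2(x_j,x_j+\lambda)} .
$$
The same bound holds with the interval $(x_j-\lambda,x_j)$. We average the squares of the two bounds and use $2^{-3/2}<2/5$:
$$
r(x_j)^2\le C\epsilon+\tfrac25\|w\|^2_{L^2(x_j-\lambda,x_j+\lambda)} .
$$
The last term can be absorbed in Eq.~(\ref{eq:w1}), and therefore
\begin{equation}
\|w\|_2\le C\sqrt\epsilon .
\label{eq:w}
\end{equation}

Identity (\ref{eq:bog}) also supplies examples of trains. For smooth $\theta_j^0$ and $p^0$, the state
\begin{equation}
\psi=\Big[1+\frac{\epsilon\,p^0(\epsilon x)}{2c^2}\Big]\sum_je^{i\theta_j^0(\epsilon x)}Q_j(x)
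\label{eq:data}
\end{equation}
has $\|w\|_2^2=O(\epsilon)$, so it satisfies (i). The collision data of Ref.~\cite{OA} have this form, with $p^0=0$ and linear $\theta_j^0$.

\subsection{Density profile}

Consider a kink cell, with crossing point $z$ and with the translate $\tilde K$ of $K$ that satisfies $\tilde K(z)=1/2$. Antikink cells are mirror images. Put $\omega(r)=rb(r)$. The difference $\nu=r-\tilde K$ vanishes at $z$ and obeys
$$
\nu_x=\alpha\nu+w_1,\qquad |w_1|\le|w|,\qquad
\alpha=\frac{\omega(r)-\omega(\tilde K)}{r-\tilde K}.
$$
The function $\omega$ is concave, since $\omega''=-(9r+15r^2)(1+2r)^{-3/2}$. Hence $\alpha$ is nonincreasing in $r$. At $r=1/2$ it tends to $2^{-1/2}$ as $\tilde K\to0$, and to $-2^{-1/2}$ as $\tilde K\to1$. Condition (ii) then implies
$$
\alpha\ge\tfrac12\ \ (x<z-C),\qquad \alpha\le-\tfrac12\ \ (x>z+C),
$$
and $\alpha$ is bounded everywhere. Integrating away from $z$ in both directions, we obtain
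$$
|\nu(x)|\le C\int e^{-|x-y|/2}|w(y)|\,dy .
$$
Thus $\|\nu\|_{H^1}\le C\sqrt\epsilon$ in the cell.

In the same cell, $\hat Q-\tilde K$ consists of exponential tails of the other fronts. Together with its first two derivatives, it is $O(\sqrt\epsilon)$ in $L^1$ and $L^2$. Since also $|J|\le r|w|$, we conclude that
\begin{equation}
\|r-\hat Q\|_{H^1}+\|J/r\|_2\le C\sqrt\epsilon .
\label{eq:profile}
\end{equation}
In particular, $r\ge1/4$ on $[z_j^-,z_j^+]$. The functions $\hat p$, $\hat u$, and $\partial_X\hat\theta_j$ are bounded in $L^2(dX)$.

\subsection{Tails and stress}

Now use Eq.~(\ref{eq:duh}) with $x'=z$. We have $|b(r)-b(\tilde K)|\le C(r+\tilde K)|\nu|$. This quantity is $O(\sqrt\epsilon)$ uniformly, and so is its integral over the part of the cell to the left of $z$. Because $\frac12\exp[-\int_x^zb(\tilde K)]=\tilde K(x)$, we find for $x\le z$
\begin{equation}
\psi=2\psi(z)\tilde K\left[1+O(\sqrt\epsilon)\right]+\tilde\rho,\qquad
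\|\tilde\rho\|_{H^1}\le C\sqrt\epsilon .
\label{eq:tail}
\end{equation}
The derivative of the bracket is also $O(\sqrt\epsilon)$. The bound on $\tilde\rho$ follows from Eq.~(\ref{eq:w}), since the kernel in Eq.~(\ref{eq:duh}) is at most $Ce^{-(y-x)/2}$. Equations (\ref{eq:profile}) and (\ref{eq:tail}) give
\begin{equation}
\Big\|\psi-\sum_je^{i\hat\theta_j}\hat Q_j\Big\|_\infty\le C\sqrt\epsilon .
\label{eq:sup}
\end{equation}

Near $x_j$, introduce $\zeta(\xi)=e^\lambda\psi(x_j+\xi)$. Equation~(\ref{eq:tail}) and its mirror image show that
\begin{align}
&\zeta=\hat A_je^{-\xi}+\hat B_je^{\xi}+\rho,\notag\\
&\|\rho\|_{H^1(-L,L)}\le C+C_L\sqrt\epsilon ,
\label{eq:gap}
\end{align}
where
$$
\hat A_j=e^{\hat\eta_j^++i\hat\theta_j(X_j)},\qquad
\hat B_j=e^{-\hat\eta_{j+1}^-+i\hat\theta_{j+1}(X_j)},
$$
and $\hat A_0=\hat B_M=0$. Here the decaying halves of the two exponentials, which have bounded $H^1$ norms, have been absorbed in $\rho$. The independence of $C$ from $L$ will be essential.

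Finally, write the stress as
\begin{equation}
S=c^2(n-\hat Q^2)-\tfrac14(n-\hat Q^2)_{xx}+S_1 .
\label{eq:stress}
\end{equation}
The remainder $S_1$ is a sum of three terms, each of which is $O(\sqrt\epsilon)$ in $L^1$.
\begin{enumerate}
\item The first is the stress of $\hat Q$. It is small because the stress of $\tilde K$ vanishes and $\hat Q-\tilde K$ is small.
\item The second is $r_x^2-\hat Q_x^2+J^2/r^2$. It is small by Eq.~(\ref{eq:profile}) and $\|\hat Q_x\|_2\le C$.
\item The third is $P(n)-P(\hat Q^2)-c^2(n-\hat Q^2)$. Its modulus is at most $C\hat Q|1-\hat Q||r-\hat Q|+C(r-\hat Q)^2$, and $\|\hat Q(1-\hat Q)\|_2\le C$.
\end{enumerate}

\section{Derivation of the front equations}
\label{sec:limit}

Choose $R>R_0$ such that the reduced solution satisfies
$$
|\eta_j^\pm(\tau)|\le R-|z_*|-1,\qquad 0\le\tau\le\tau_1 .
$$
Let $\tau_\epsilon\le\tau_1$ be the largest time up to which $\psi$ remains an $(E,R)$-train. All estimates of Sec.~\ref{sec:static} hold until $\tau_\epsilon$, and we freeze the hatted quantities afterwards. Take any sequence $\epsilon\to0$, and pass to a subsequence with $\tau_\epsilon\to\bar\tau$.

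Below, $\langle\cdot,\cdot\rangle$ is the $L^2(dX)$ product over the droplet under consideration. Square brackets denote the increment between two times in $[0,\tau_\epsilon]$, and $\int d\tau$ runs between them. The $o(1)$ terms are uniform in these times.

\subsection{Balance laws and compactness}

Let $\chi$ be smooth and compactly supported in $I_j$. On its support, $\hat Q=1$ up to exponentially small terms. Equations (\ref{eq:laws}) and (\ref{eq:stress}) give
\begin{align}
[\langle\chi,\hat p\rangle]&=c^2\int\langle\chi',\hat u\rangle\,d\tau+o(1),\notag\\
[\langle\chi,\hat u\rangle]&=\int\langle\chi',\hat p\rangle\,d\tau+o(1).
\label{eq:bulk}
\end{align}
There the phase obeys
$$
\theta_t=-f(n)-\tfrac12\theta_x^2+\tfrac12(r_x/r)_x+\tfrac12(r_x/r)^2 .
$$
Integrate this against $\chi(\epsilon x)$ and use $f(n)=c^2(n-1)+O((n-1)^2)$. By Eq.~(\ref{eq:profile}), the quadratic terms and the total derivative contribute $O(\epsilon)$. Hence
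\begin{equation}
[\langle\chi,\hat\theta_j\rangle]=-\int\langle\chi,\hat p\rangle\,d\tau+o(1).
\label{eq:phase}
\end{equation}

To include a front, take a smooth $\phi\ge0$ with unit integral and support in $(-1,1)$. Put $\phi_L(\xi)=\phi(\xi/L)/L$ and $H_L(\xi)=\int_{-\infty}^\xi\phi_L$. Now let $\chi$ equal $1$ near $X_j$ and vanish near $X_{j+1}$ and beyond. We test Eq.~(\ref{eq:laws}) with
$$
\Theta(x)=\chi(\epsilon x)H_L(x-x_j).
$$
This function equals $1$ across the kink at $y_{j+1}^-$. Therefore $\int\Theta\hat Q^2dx$ equals a time-independent constant minus $\hat\eta_{j+1}^-$, up to $o(1)$. With products taken over $I_{j+1}$, we obtain
\begin{align}
\big[c^{-2}\langle\chi,\hat p\rangle-\hat\eta_{j+1}^-\big]&=\int\big(\langle\chi',\hat u\rangle+\hat G_{j,L}\big)d\tau+o(1),
\label{eq:massj}\\
\big[\langle\chi,\hat u\rangle\big]&=\int\big(\langle\chi',\hat p\rangle+\hat F_{j,L}\big)d\tau+o(1).
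\label{eq:momj}
\end{align}
Since $e^{-2\lambda}=\epsilon/2$ and $P=O(n^2)$, the fluxes are
\begin{align*}
\hat G_{j,L}&=\tfrac12\int\phi_L\,{\rm Im}(\zeta^*\zeta_\xi)\,d\xi,\\
\hat F_{j,L}&=\tfrac12\int\big(\phi_L|\zeta_\xi|^2-\tfrac14\phi_L''|\zeta|^2\big)d\xi+O_L(\epsilon).
\end{align*}
Replacing $H_L$ by $1-H_L$ gives the corresponding identities on $I_j$. In them the fluxes change sign, and $-\hat\eta_{j+1}^-$ is replaced by $+\hat\eta_j^+$.

For fixed $L$, the fluxes are bounded by Eq.~(\ref{eq:gap}). Take $L=1$ in Eq.~(\ref{eq:massj}), and let $\chi$ decay over a small length $\delta$. Then
$$
|\hat\eta_j^\pm(\tau)-\hat\eta_j^\pm(\tau')|\le C\sqrt\delta+C\delta^{-1/2}|\tau-\tau'|+o(1).
$$
The displacements are thus asymptotically equicontinuous. By Eqs.~(\ref{eq:bulk}) and (\ref{eq:phase}), so are the smooth averages of $\hat p$, $\hat u$, and $\hat\theta_j$.

We combine this with the $L^2$ bounds on $\hat p$, $\hat u$, and $\partial_X\hat\theta_j$. The Arzel\`a-Ascoli theorem gives a subsequence along which $\hat\eta_j^\pm$ and $\hat\theta_j$ converge uniformly, while $\hat p$ and $\hat u$ converge weakly, uniformly in $\tau$. We denote the limits without hats. They take the prescribed initial values and satisfy Eq.~(\ref{eq:wave}) and $p=-\partial_\tau\theta_j$. Also $u=\partial_X\theta_j$, because $\hat u=n\,\partial_X\hat\theta_j$ and $n\to1$ inside $I_j$.

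\subsection{Fluxes through the gaps}

The coefficients in Eq.~(\ref{eq:gap}) now converge uniformly to functions $A_j(\tau)$ and $B_j(\tau)$. For $1\le j<M$, these satisfy $A_j^*B_j=e^{-g_j+i\beta_j}$. The remainder $\rho$ need not be small, but we show that it does not contribute to the fluxes.

By Eq.~(\ref{eq:gap}) and a diagonal argument, $\rho$ converges weakly in $L^2(0,\bar\tau;H^1(-L,L))$ for every $L$, along a further subsequence. Since $C$ is independent of $L$, the limit $\rho_0$ belongs to $H^1(\mathbb R)$ for almost every $\tau$. On $|\xi|\le L$, Eq.~(\ref{eq:gpe}) reads
$$
2i\epsilon\,\zeta_\tau=-\zeta_{\xi\xi}+\zeta+O_L(\epsilon).
$$
Passing to the limit in distributions gives $\partial_\xi^2\rho_0=\rho_0$. The only solution in $H^1(\mathbb R)$ is $\rho_0=0$.

Insert Eq.~(\ref{eq:gap}) into the fluxes and integrate in time. The terms linear in $\rho$ tend to zero, being products of a uniformly convergent factor and a weakly vanishing one. The terms quadratic in $\rho$ are at most $C/L+o(1)$, because $|\phi_L|+|\phi_L''|\le C/L$. For $Z=Ae^{-\xi}+Be^\xi$, direct calculation gives
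\begin{align*}
{\rm Im}(Z^*Z_\xi)&=2\,{\rm Im}(A^*B),\\
|Z_\xi|^2-\tfrac14(|Z|^2)_{\xi\xi}&=-2\,{\rm Re}(A^*B).
\end{align*}
We let first $\epsilon\to0$ and then $L\to\infty$. The time integrals of $\hat F_{j,L}$ and $\hat G_{j,L}$ converge to those of $F_j$ and $G_j$ in Eq.~(\ref{eq:FG}), with the possibly time-dependent $\beta_j$ of the limit.

\subsection{Identification of the limit}

For the function $\chi$ used in Eqs.~(\ref{eq:massj}) and (\ref{eq:momj}), the wave equation (\ref{eq:wave}) implies
\begin{align*}
\frac{d}{d\tau}\langle\chi,u\rangle&=\langle\chi',p\rangle+p(X_j+0),\\
c^{-2}\frac{d}{d\tau}\langle\chi,p\rangle&=\langle\chi',u\rangle+u(X_j+0).
\end{align*}
Comparison with the limits of Eqs.~(\ref{eq:massj}) and (\ref{eq:momj}) gives Eqs.~(\ref{eq:bc}) and (\ref{eq:edges}) at $X_j+0$. The mirror identities give them at $X_j-0$. The pressures on the two sides of a gap are equal, so $\beta_j$ is constant. By uniqueness, the limit is the reduced solution on $[0,\bar\tau]$.

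It remains to show that $\tau_\epsilon=\tau_1$. Uniform convergence gives
$$
|\hat\eta_j^\pm(\tau_\epsilon)|\le R-|z_*|-\tfrac12
$$
for small $\epsilon$, also in the case $\bar\tau=0$. By Eq.~(\ref{eq:profile}), the inequalities in (ii) then hold at $\tau_\epsilon$ with a positive margin. The solution is continuous in the maximum norm and conserves $\Omega$, so it remains a train slightly longer. This is impossible if $\tau_\epsilon<\tau_1$.

The limit does not depend on the subsequence, so the whole family converges. Equation~(\ref{eq:main}) follows from Eq.~(\ref{eq:sup}). For the first part of Eq.~(\ref{eq:NPi}), test the continuity equation with $H_L(x-x_{j-1})-H_L(x-x_j)$. The tested norm differs from $N_j$ by $O_L(\epsilon)$, and the fluxes were computed above. The second part follows from $\Pi_j=\int_{I_j}\hat u\,dX$. This completes the proof.

\section{Collision behavior of flat-top droplets}
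\label{sec:coll}

We now solve the reduced equations. By the main result, each conclusion applies to Eq.~(\ref{eq:gpe}) when $\epsilon\to0$ is taken first, before the time or the initial gap $g(0)$ is made large.

\subsection{Rebound, closing, and particle transfer}

Let $M=2$, and drop the index of the gap. Denote the mean velocities by $\bar u_j=\ell_j^{-1}\int_{I_j}u\,dX$, and put $V=\bar u_2-\bar u_1$ and $V_0=V(0)$. Then
$$
\ell_2\dot{\bar u}_2=-\ell_1\dot{\bar u}_1=F .
$$

Suppose first that $\cos\beta<0$, so that $F>0$ and $\tau_*=\infty$. The acoustic energy flux is $pu$, and $F\dot g=-\dot F$. Hence
$$
\tfrac12\int\left(u^2+p^2/c^2\right)dX+F
$$
is conserved. The relative velocity is therefore bounded, and it increases to a limit $V_\infty$. For the tent function $\chi$ equal to $1$ at $X_1$ and $0$ at $X_0$ and $X_2$,
$$
\frac{d}{d\tau}\Big(g-c^{-2}\int\chi p\,dX\Big)=V ,
$$
and the integral is bounded. If $V_\infty\le0$, then $g$ would be bounded above and $F$ bounded away from zero, so $V$ would be unbounded. Thus $V_\infty>0$ and $g/\tau\to V_\infty$. The droplets separate, whatever their lengths and vibrations.

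Suppose next that $\cos\beta>0$, and that the droplets start with uniform velocities, $V_0<0$, and $p=0$. A wave changes sign at a free end, so
\begin{equation}
a^-(\tau+2\ell_1/c)=a^-(\tau)-2F(\tau),
\label{eq:echo}
\end{equation}
and likewise for $a^+$ with $\ell_2$. Before the first echo, $a^-=c\bar u_1(0)$ and $a^+=-c\bar u_2(0)$. Since $F<0$, we have $a^-+a^+\ge c|V_0|$ at all times. Equation~(\ref{eq:linear}) shows that the gap closes at a time
$$
\tau_*\le\frac1{|V_0|}\ln\left(1+\frac{c|V_0|e^{g(0)}}{2\cos\beta}\right).
$$
Thus $|\beta|=\pi/2$ separates rebound from closing. At this value the force vanishes and $g=g(0)+V_0\tau$.

For $\cos\beta\ne0$, the frozen phase gives $G=-F\tan\beta$ at every instant. By Eq.~(\ref{eq:NPi}), the changes in the norm and momentum of the right droplet are related, in the units of Eq.~(\ref{eq:orig}), by
\begin{equation}
\Delta N_2=-\frac{\tan\beta}{\kappa}\,\Delta\Pi_2 .
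\label{eq:transfer}
\end{equation}
The coefficient is independent of the lengths, speeds, and vibrations. For $0<\beta<\pi$ we have $G>0$, so atoms flow to the right, as reported at $\beta=\pi/2$ in Ref.~\cite{OA}.

\subsection{Elastic rebound of equal droplets}

Let $\ell_1=\ell_2=\ell$ and $\cos\beta<0$, and let $h=\ell/c$ be the sound-crossing time. The initial vibrations are arbitrary and need not be symmetric. By Eq.~(\ref{eq:echo}), the mean arriving wave $a=(a^-+a^+)/2$ satisfies
$$
a(\tau+2h)=a(\tau)-2F,\qquad c\dot g=-a(\tau)-a(\tau+2h).
$$
Define $\varphi(\tau)=\exp(-c^{-1}\int_0^\tau a)$. The second relation shows that $e^g$ is a constant multiple of $\varphi(\tau)\varphi(\tau+2h)$.

The waves arriving during $[\tau,\tau+2h]$ are those present in the droplets at time $\tau$, with a sign change for the waves that first reach a free end. This gives $\int_\tau^{\tau+2h}a=-\ell V(\tau)$, that is,
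$$
e^{hV(\tau)}=\varphi(\tau+2h)/\varphi(\tau).
$$
Since $h\dot V=2F/c$, it follows that
$$
\frac{d}{d\tau}e^{hV}=\frac{w_0}{\varphi(\tau)^2},\qquad
\frac{d}{d\tau}e^{-hV}=-\frac{w_0}{\varphi(\tau+2h)^2},
$$
with $w_0=2F(0)e^{hV_0}/c$. Consequently,
$$
e^{hV(\tau+2h)}+e^{-hV(\tau)}={\rm const}.
$$
This invariant is the trace of a monodromy matrix, and the same mechanism appears in boundary Liouville theory \cite{DJ}. Evaluating it at $\tau=0$ and as $\tau\to\infty$, we find
\begin{equation}
\cosh hV_\infty=\cosh hV_0+\frac{F(0)e^{hV_0}}{c}\int_0^{2h}\frac{d\tau}{\varphi^2}.
\label{eq:rest}
\end{equation}

The integral depends only on the initial $p$ and $u$. For uniform velocities and $p=0$, the last term equals $2F(0)\sinh(hV_0)/(cV_0)$. When the droplets start far apart, $F(0)\to0$, and Eq.~(\ref{eq:rest}) gives
$$
V_\infty=|V_0| .
$$
The restitution coefficient is therefore one for every $hV_0$ and every initial vibration. For droplets of norm $N$ with speeds $\pm k$ in the original units, Eq.~(\ref{eq:transfer}) becomes
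$$
\Delta N_2/N\simeq-(2k/\kappa)\tan\beta .
$$

\subsection{Trains of equal droplets}

Now take any $M\ge2$, with all $\ell_j=\ell$ and all $\cos\beta_j<0$. Choose velocities $v_1>\dots>v_M$ and constants $\gamma_m>0$, and redefine $\varphi(\tau)=\sum_m\gamma_me^{-v_m\tau}$. Put $D_0=1$ and
$$
D_j(\tau)=\det\left[\varphi^{(l)}\big(\tau+(2q-j+1)h\big)\right]_{l,q=0}^{j-1}.
$$
The Cauchy-Binet formula expresses $D_j$ as a sum over the $j$-element subsets $\mathcal S$ of $\{1,\dots,M\}$:
$$
D_j=\sum_{\mathcal S}\prod_{m\in\mathcal S}\gamma_me^{-v_m\tau}
\prod_{\substack{m<m'\\ m,m'\in\mathcal S}}2v_{mm'}\sinh(hv_{mm'}),
$$
where $v_{mm'}=v_m-v_{m'}$. Hence $D_j>0$, and $D_M$ is a single exponential.

Write $D_j^\pm=D_j(\tau\pm h)$. Jacobi's identity for $D_{j+1}$, applied to its last two rows and its first and last columns, gives
\begin{equation}
\dot D_j^+D_j^--D_j^+\dot D_j^-=D_{j+1}D_{j-1}.
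\label{eq:bilinear}
\end{equation}
Up to a $j$-dependent time shift, this is the open-chain form of the known delay Toda equation \cite{NM}. The determinant construction is the standard one for open Toda chains \cite{Hirota}.

In $I_j$, put $z=(X-X_{j-1})/c\in[0,h]$ and define
\begin{equation}
p\pm cu=\pm c\,\partial_\tau\ln\frac{D_{j-1}(\tau\mp z\pm h)}{D_j(\tau\mp z)} .
\label{eq:fields}
\end{equation}
For the gaps, define
\begin{equation}
e^{g_j}=\frac{2|\cos\beta_j|}{c}\,\frac{D_j^+D_j^-}{D_{j+1}D_{j-1}} .
\label{eq:gaps}
\end{equation}
The fields (\ref{eq:fields}) solve Eq.~(\ref{eq:wave}). Evaluating them at $z=0$ and $z=h$ gives
\begin{align*}
p(X_j\pm0)&=\tfrac c2\,\partial_\tau\ln(D_j^+/D_j^-),\\
u(X_j+0)-u(X_j-0)&=\partial_\tau\ln\frac{D_j^+D_j^-}{D_{j+1}D_{j-1}} .
\end{align*}
The first expression vanishes for $j=0,M$, and otherwise equals $F_j$ by Eq.~(\ref{eq:bilinear}). The second equals $\dot g_j$. We therefore have an exact solution of the reduced equations, and its state at any finite time can be prepared by Eq.~(\ref{eq:data}).

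As $\tau\to-\infty$, the subset with the $j$ largest velocities dominates $D_j$. Then $p\to0$ and $u\to v_j$ uniformly in $I_j$. As $\tau\to+\infty$, the smallest velocities dominate, so $p\to0$ and $u\to v_{M+1-j}$. The droplets exchange their velocities and retain no vibration, as the point masses do in Moser's solution of the Toda chain \cite{Moser}.

For two droplets with velocities $\pm v$, Eq.~(\ref{eq:gaps}) with $\gamma_1=\gamma_2$ gives
\begin{equation}
F(\tau)=\frac{cv\,\sinh2vh}{\cosh2v\tau+\cosh2vh}.
\label{eq:force}
\end{equation}
For $vh\ll1$, this reduces to $\ell v^2\,{\rm sech}^2v\tau$, the rigid-particle law of the type found in Ref.~\cite{Katsimiga}. For $vh\gg1$, the force has the constant value $cv$ for a time $2h$, as in the classical impact of elastic bars. The rigid model overestimates the peak force by the factor $vh/\tanh vh$. In the original units, droplets of length $L_d$ and speed $k$ have $vh=2kL_d/\sqrt3$, and their closest approach is
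$$
d_{\min}\simeq\frac1\kappa\ln\left[\frac{4\kappa|\cos\beta|}{\sqrt3\,k}\coth\frac{2kL_d}{\sqrt3}\right].
$$

\section{Hole and Bubble dynamics}
\label{sec:bubbles}

A gap between two long droplets is the antikink-kink sum of Ref.~\cite{OA} when $\beta=0$, and their difference when $\beta=\pi$. Let the liquid start at rest with a uniform pressure $p_0$. Since $\partial_\tau\theta_j=-p_0$, its chemical potential in the original units is $\mu=\mu_{\rm co}+\kappa^2\epsilon p_0$.

The outer edges do not affect the gap before $\tau=\min_j\ell_j/c$, and this time can be chosen arbitrarily large. Until then $a^\pm=p_0$, and Eq.~(\ref{eq:linear}) becomes
$$
c\,\frac{d}{d\tau}e^g=-2\cos\beta-2p_0e^g .
$$
There is an equilibrium $e^{g_0}=-\cos\beta/p_0$ for bubbles with $p_0<0$ and for holes with $p_0>0$. In both cases, with $t$ in the original units,
\begin{equation}
e^{g}-e^{g_0}=\big(e^{g(0)}-e^{g_0}\big)e^{\Gamma t},\qquad
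\Gamma=\frac4{\sqrt3}(\mu_{\rm co}-\mu).
\label{eq:rate}
\end{equation}
A hole relaxes to its equilibrium width by emitting sound. A bubble narrower than equilibrium closes in finite time, and a wider one expands.

To express $\Gamma$ through the atom deficit, we use $dx=dK/[Kb(K)]$ and the normalization of $K$:
\begin{align*}
m_K&\equiv\int\left(K^2-{\bf 1}_{x>0}\right)dx
=\int_0^1\Big(\frac1r-\frac{1+r}{r\sqrt{1+2r}}\Big)dr\\
&=2\ln\frac{1+\sqrt3}{2}+1-\sqrt3 .
\end{align*}
A wide two-front profile has the deficit $d-2m_K$ in scaled units, and at equilibrium $\epsilon|p_0|=2e^{-d}$. In the original units, a deep bubble with deficit $N_{\rm def}$ therefore has
\begin{equation}
\Gamma\simeq\frac{8e^{-2m_K}}{\sqrt3}\,\kappa^2\exp\left(-\frac{\kappa N_{\rm def}}{A_{\rm co}^2}\right).
\label{eq:Ndef}
\end{equation}
The numerical prefactor is about $5.7$. This gives the dependence on $N_{\rm def}$ asked for in Ref.~\cite{OA}, and it shows why deep bubbles are long-lived. The quantity obtained is the growth rate of the gap in the nonlinear evolution. We have not proved a corresponding statement about the Bogoliubov-de Gennes eigenvalue.

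\section{Conclusions}
\label{sec:conc}

We have proved that the front-based construction of droplets, bubbles, and holes follows the solutions of the cubic-quartic Gross-Pitaevskii equation in the flat-top limit. The fronts move as the ends of elastic rods, coupled by exponential forces and Josephson currents with frozen phases. The assumptions are an energy bound and a rough localization of the fronts.

The reduced equations place the boundary between rebound and closing at $|\beta|=\pi/2$ and give the transfer law (\ref{eq:transfer}). Equal droplets collide elastically in the limit, even when they are far from rigid, and their multiple collisions are given by Eqs.~(\ref{eq:fields}) and (\ref{eq:gaps}). Deep bubbles grow at the rate (\ref{eq:Ndef}).

The result concerns the symmetric mixture at fixed $kL_d$ as $L_d\to\infty$, and it provides no convergence rate. For attractive phases, it follows the gap until it has shrunk by an arbitrarily large fixed distance. The final annihilation of the two fronts, which releases their surface energy, lies outside the present analysis.

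\end{document}
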